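\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{span}

\title{A short proof of the classification of\\
Lorentz-invariant convex valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Alesker--Faifman classification of continuous
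valuations invariant under translations and the Lorentz group, based on
averaging a right triangle over the rotations about one of its legs. We also
give a short proof of their classification of the even invariant generalized
valuations.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of the theorem of Alesker
and Faifman \cite{AF}, which lists all continuous, translation invariant and
Lorentz-invariant valuations on convex bodies.

A convex body is a non-empty compact convex subset of $\R^n$. A complex valued
function $\phi$ on convex bodies is a \emph{valuation} if
\[
\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)
\]
for all bodies $K,L$ with convex union. Continuity refers to the Hausdorff
metric.

\medskip

The model for results of this kind is Hadwiger's theorem \cite{Had}: the
continuous valuations invariant under Euclidean motions are spanned by the
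intrinsic volumes. Klain \cite{Kl} found a short proof of it through the study
of valuations vanishing on lower dimensional bodies, and Schneider \cite{Sch}
completed the description of such valuations. Alesker and Faifman \cite{AF}
discovered that in Minkowski space the intrinsic volumes of degrees
$1,\dots,n-2$ have no continuous counterparts, although they have counterparts
among generalized valuations. Bernig and Faifman \cite{BF} extended this to all
signatures. They treat generalized valuations independently of \cite{AF}, by
means of invariant currents, but their classification of continuous valuations
is a reduction to \cite{AF}.

\medskip

We turn to the statements. Let $n\ge2$, let
$Q(x)=x_1^2+\dots+x_{n-1}^2-x_n^2$, and let $G=SO^+(n-1,1)$ be the identity
component of the orthogonal group of $Q$. We write $\Val(\R^n)$ for the space
of continuous translation invariant valuations, and $\Val_k(\R^n)$ for those
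with $\phi(\lambda K)=\lambda^k\phi(K)$ for $\lambda>0$. The superscripts $ev$
and $odd$ mean $\phi(-K)=\phi(K)$ and $\phi(-K)=-\phi(K)$, and the superscript
$G$ means $G$-invariance. Generalized valuations are defined in Section
\ref{sec:gen}. The following are the three main theorems of \cite{AF}.

\begin{thm}\label{thm:odd}
The space $\Val_k^{odd}(\R^n)^G$ is zero unless $k=n-1$. In that degree its
dimension is $1$ if $n\ge3$, and $2$ if $n=2$.
\end{thm}

\begin{thm}\label{thm:gen}
In every degree $1\le k\le n-1$, the even $G$-invariant generalized valuations
form a space of dimension $2$.
\end{thm}

\begin{thm}\label{thm:even}
The space $\Val_k^{ev}(\R^n)^G$ is zero for $1\le k\le n-2$, and has dimension
$2$ for $k=n-1$.
\end{thm}

Explicit bases are given in Propositions \ref{prop:top} and \ref{prop:exist}.
In degrees $0$ and $n$ there are only the constants and the multiples of the
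volume.

\medskip

The main difficulty is the non-existence in degrees $1\le k\le n-2$. In the
even case, \cite{AF} first constructs all invariant generalized Crofton
measures by meromorphic continuation, and then shows, by an asymptotic analysis
in several cases, that the resulting valuations do not extend continuously to
the double cone. The odd case is treated there separately, using group
cohomology.\footnote{In the arXiv version of \cite{AF} the odd case is deduced
from the assertion that Schneider's bundle has no non-zero continuous invariant
section for $1\le k\le n-2$. This assertion appears to be too strong, since such
sections are constructed in \cite[Lemma 7.3]{BF}. It is not used here.}

The plan of our proof is as follows. In Section \ref{sec:top} we find the
invariant valuations of degree $n-1$; normalizing a function on the light cone
takes the place of cohomology. Each of them has a square root singularity when
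a facet of a polytope becomes light-like. In Section \ref{sec:tri} we show that
a rotation invariant valuation on $\R^3$ cannot have such a singularity on right
triangles, because its values on them are the Abel transform of its values on
cones. Comparing the two facts in Section \ref{sec:non} gives Theorems
\ref{thm:odd} and \ref{thm:even}, for all $n$, all $k$ and both parities at
once. Up to this point no generalized functions, Crofton measures or
representation theory appear. Section \ref{sec:gen}, which is independent of
the others, proves Theorem \ref{thm:gen}. Section \ref{sec:app} applies the
method to arbitrary signature.

Several ingredients have a history. Testing on cones of revolution goes back,
for this problem, to \cite{AF}. Such cones are central in the description of
$SO(n-1)$-invariant valuations by Knoerr \cite{Kn} and by Brauner, Hofst\"atter
and Ortega-Moreno \cite{BHO}. The latter paper expresses restriction to a
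subspace through the axis by transforms of Abel type, and formula
\eqref{eq:abel} below is an elementary instance of this phenomenon. Rotation
means and products with cubes are classical devices, see \cite{Had}. Lemma
\ref{lem:abel} is a form of the smoothing property of fractional integrals due
to Hardy and Littlewood \cite{HL}. In Section \ref{sec:gen}, the use of analytic
dependence on the metric is in the spirit of Bernig, Faifman and Solanes
\cite{BFS}, and the uniqueness proof recasts a scaling argument of \cite{AF}.
Whatever we need of these ideas is proved below.

\section{Finding the invariant valuations of degree $n-1$}\label{sec:top}

We use the standard Euclidean structure and basis $e_1,\dots,e_n$ of $\R^n$,
and write $a_\pm=\max(\pm a,0)$. For a continuous, positively $1$-homogeneous
function $f\colon\R^n\to\C$ put
\[
\phi_f(K)=\int_{S^{n-1}}f\,dS_K,
\]
where $S_K$ is the surface area measure of $K$. For an $n$-dimensional polytope,
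$\phi_f$ is the sum of the values of $f$ on the \emph{facet vectors}, that is,
on the outer normals whose lengths are the areas of the facets. A map
$g\in SL(n,\R)$ acts on facet vectors by $g^{-T}$, so by continuity
\begin{equation}\label{eq:equiv}
\phi_f(gK)=\phi_{f\circ g^{-T}}(K).
\end{equation}

Theorems \ref{thm:odd} and \ref{thm:even} will rest on three classical facts;
see also \cite[Sections 6.3 and 6.4]{Book}.

\begin{itemize}
\item[(A)] (McMullen \cite{Mc77}, Hadwiger \cite{Had})
$\Val(\R^n)=\bigoplus_{k=0}^n\Val_k(\R^n)$. The elements of $\Val_0$ are
constant, those of $\Val_n$ are multiples of the volume, and those of $\Val_1$
satisfy $\phi(K+L)=\phi(K)+\phi(L)$.

\item[(B)] (McMullen \cite{Mc80}) $\Val_{n-1}(\R^n)$ consists of the valuations
$\phi_f$, and $\phi_f=0$ if and only if $f$ is linear.

\item[(C)] (Klain \cite{Kl}, Schneider \cite{Sch}) An element of $\Val(\R^n)$
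that vanishes on all bodies of dimension less than $n$ has the form
$c\vol_n+\phi_f$ with $f$ odd.
\end{itemize}

The set $\{Q\ne0\}$ has three connected components if $n\ge3$, and four if
$n=2$. For a component $U$, let $f_U=\sqrt{|Q|}$ on $U$ and $f_U=0$ elsewhere.

\begin{prop}\label{prop:top}
The valuations $\phi_{f_U}$ form a basis of $\Val_{n-1}(\R^n)^G$.
\end{prop}

\begin{proof}
The group $G$ is closed under transposition. By \eqref{eq:equiv} and (B),
$\phi_f$ is therefore $G$-invariant if and only if $f\circ g-f$ is linear for
every $g\in G$. In particular, the $\phi_{f_U}$ are invariant. They are
linearly independent, because the $f_U$ have disjoint non-vanishing sets and
vanish on the future light cone $N=\{Q=0,\ x_n>0\}$, which spans $\R^n$.

Let $\phi_f$ be invariant. We may assume that $f=0$ on $N$. Indeed, if $n=2$,
then $N$ consists of two linearly independent rays, and we subtract a linear
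function from $f$. If $n\ge3$, we first average $f$ over $SO(n-1)$, which does
not change $\phi_f$. Then $f=cx_n$ on $N$ for some constant $c$, and we
subtract $cx_n$.

Since $G$ preserves $N$, the linear function $f\circ g-f$ now vanishes on $N$,
and so is zero. Thus $f$ itself is $G$-invariant. As $G$ is transitive on each
of the sets $U\cap\{|Q|=1\}$, homogeneity and continuity give
$f=\sum_Uc_Uf_U$.
\end{proof}

\section{Computing $SO(2)$-invariant valuations on triangles}\label{sec:tri}

\begin{lem}\label{lem:abel}
For $F\in C[0,2]$ let $AF(r)=\int_0^{\pi/2}F(r\cos\theta)\,d\theta$. Then
\[
AF(r)-AF(1)=o\bigl(|r-1|^{1/2}\bigr)\qquad\text{as }r\to1.
\]
\end{lem}

\begin{proof}
We have $AF(r)=\int_0^2F(s)k_r(s)\,ds$, where $k_r(s)=(r^2-s^2)^{-1/2}$ for
$0\le s<r$ and $k_r(s)=0$ for $s\ge r$. Every $k_r$ has integral $\pi/2$. For
$0<a<b\le2$ the difference $k_b-k_a$ is negative on $(0,a)$ and positive on
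$(a,b)$, so
\[
\|k_b-k_a\|_{L^1}=2\int_a^bk_b(s)\,ds=2\arccos(a/b).
\]
Since $\arccos(1-t)\sim\sqrt{2t}$ as $t\to0^+$, it follows that
\[
\limsup_{r\to1}\frac{|AF(r)-AF(1)|}{|r-1|^{1/2}}\le2\sqrt2\,\|F\|_\infty .
\]
Subtracting a polynomial from $F$ does not change the left side, because $A$
maps polynomials to polynomials. By the Weierstrass theorem, it can make the
right side arbitrarily small.
\end{proof}

\begin{prop}\label{prop:tri}
Let $\psi\in\Val(\R^3)$ be invariant under the rotations $R_\theta$ about the
axis $\R e_3$, and let $\Delta_r=\conv\{0,re_1,e_3\}$. Then
\[
\psi(\Delta_r)-\psi(\Delta_1)=o\bigl(|r-1|^{1/2}\bigr)\qquad\text{as }r\to1.
\]
\end{prop}

\begin{proof}
The homogeneous components of $\psi$ are rotation invariant. By (A), applied in
the plane of the triangles, the components of degrees $0$, $2$ and $3$
contribute an affine function of $r$. So we may assume that $\psi$ has degree
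$1$.

Given a continuous family of bodies $K_\theta$, $0\le\theta\le2\pi$, define its
\emph{mean} to be the body whose support function is the mean of the support
functions $h_{K_\theta}$. It is the Hausdorff limit of the Minkowski sums
$\frac1l\sum_{j=1}^lK_{2\pi j/l}$ as $l\to\infty$. By (A) and continuity, the
value of $\psi$ on it is $\frac1{2\pi}\int_0^{2\pi}\psi(K_\theta)\,d\theta$.

For $s\ge0$, let $C_s$ be the cone with apex $e_3$ whose base is the disc of
radius $s$ about the origin in $e_3^\perp$. At the point
$x=(\rho\cos\alpha,\rho\sin\alpha,t)$, $\rho\ge0$, we have
$h_{C_s}(x)=\max(s\rho,t)$, and hence
\[
h_{R_\theta\Delta_r}(x)=\max\bigl(0,\ r\rho\cos(\theta-\alpha),\ t\bigr)
=h_{C_s}(x)\qquad\text{for }s=r\bigl(\cos(\theta-\alpha)\bigr)_+ .
\]
Integrating in $\theta$, we see that the triangles $R_\theta\Delta_r$ and the
cones $C_{r(\cos\theta)_+}$ have the same mean. Put $F(s)=\psi(C_s)$. Since
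$\psi(R_\theta\Delta_r)=\psi(\Delta_r)$, we get
\begin{equation}\label{eq:abel}
\psi(\Delta_r)=\frac1{2\pi}\int_0^{2\pi}F\bigl(r(\cos\theta)_+\bigr)\,d\theta
=\frac12F(0)+\frac1\pi AF(r).
\end{equation}
The function $F$ is continuous because $\psi$ is, so Lemma \ref{lem:abel}
applies.
\end{proof}

\section{The non-existence of invariant valuations in degrees $1,\dots,n-2$}
\label{sec:non}

\begin{prop}\label{prop:non}
If $1\le k\le n-2$, then $\Val_k(\R^n)^G=0$.
\end{prop}

\begin{proof}
Let $\phi\in\Val_k(\R^n)^G$. We say that $\phi$ vanishes on a subspace if it
vanishes on all bodies contained in it.

\medskip\noindent
1. \emph{$\phi$ vanishes on all subspaces of signature $(k,1)$.}
These form one $G$-orbit, so it is enough to consider
$E=\Span(e_1,\dots,e_k,e_n)$. By Proposition \ref{prop:top} applied in $E$, the
restriction of $\phi$ to $E$ is $\phi_f$ with $f=\sum_Uc_Uf_U$, where $U$ runs
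over the components of $E\cap\{Q\ne0\}$.

Let $B$ be the unit cube spanned by $e_2,\dots,e_k$, with $B=\{0\}$ if $k=1$.
Since $k+1<n$, the space $W=\Span(e_1,e_{k+1},e_n)$ is $3$-dimensional. The
formula $\psi(K)=\phi(K+B)$ defines an element of $\Val(W)$, as $K+B$ is a
direct product for $K\subset W$. The rotations of the plane
$\Span(e_1,e_{k+1})$ belong to $G$ and fix $B$, so $\psi$ is invariant under
them. Fix signs $\eps,\eps'\in\{\pm1\}$ and let
$T_r=\conv\{0,\eps re_1,\eps'e_n\}$. Proposition \ref{prop:tri}, in the basis
$\eps e_1,e_{k+1},\eps'e_n$ of $W$, gives
\[
\phi(T_r+B)-\phi(T_1+B)=o\bigl(|r-1|^{1/2}\bigr).
\]
On the other hand, the prism $T_r+B$ lies in $E$, where its facet vectors are
\[
v_r=\eps e_1+\eps're_n,\qquad-\eps e_1,\qquad-\eps're_n,\qquad
\pm\tfrac r2e_j\quad(2\le j\le k).
\]
Thus $\phi(T_r+B)$ is the sum of $f(v_r)$ and an affine function of $r$. As
$Q(v_r)=1-r^2$, we have $f(v_1)=0$, and therefore
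$f(v_r)=o(|r-1|^{1/2})$.

Given a component $U$, we can choose the signs so that $v_r\in U$ either for
all $0<r<1$ or for all $r>1$. For those $r$ we have
$f(v_r)=c_U|1-r^2|^{1/2}$. Hence $c_U=0$.

\medskip\noindent
2. \emph{$\phi$ vanishes on all subspaces of dimension $k+1$.}
Every $k$-dimensional subspace lies in a $(k+1)$-dimensional subspace
containing $e_n$, and the latter has signature $(k,1)$. So $\phi$ vanishes on
$k$-dimensional bodies. Now let $E$ be a $(k+1)$-dimensional subspace on which
$Q$ is positive definite, and use $Q$ as the Euclidean structure of $E$. The
restriction of $\phi$ to $E$ is $SO(E)$-invariant. Averaging the function in
(B) over $SO(E)$, we find that this restriction is a multiple of the surface
area. The multiple is zero, since $\phi$ vanishes on $k$-dimensional bodies.
Thus $\phi$ vanishes on all non-degenerate subspaces of dimension $k+1$. These
are dense in the Grassmannian, and the claim follows by continuity.

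\medskip\noindent
3. Suppose that $k+2\le d\le n$ and that $\phi$ vanishes on all subspaces of
dimension $d-1$. By (C), its restriction to a $d$-dimensional subspace has
components only in degrees $d-1$ and $d$, and so is zero. By induction,
$\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:odd} and \ref{thm:even}]
Valuations of degree $0$ or $n$ are even by (A), and Proposition
\ref{prop:non} covers $1\le k\le n-2$. In degree $n-1$ we use Proposition
\ref{prop:top} and the identity $\phi_{f_U}(-K)=\phi_{f_{-U}}(K)$. For $n\ge3$
the map $U\mapsto-U$ fixes one component and interchanges the other two, so the
even part has dimension $2$ and the odd part has dimension $1$. For $n=2$ it
interchanges the four components in pairs, and both parts have dimension $2$.
\end{proof}

\section{Finding the even generalized valuations}\label{sec:gen}

Fix $1\le k\le n-1$ and put $m=n-k$. Let $\Val_m^{ev,\infty}$ be the Fr\'echet
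space of smooth vectors for the action of $GL(n,\R)$ on the Banach space
$\Val_m^{ev}(\R^n)$. By definition, an even generalized valuation of degree $k$
is a continuous linear functional on $\Val_m^{ev,\infty}$ with values in the
line of densities on $\R^n$. Since $G$ preserves volume, we identify this line
with $\C$.

Write $\M^\infty$ for smooth measures, and $\M_c^\infty$ for those with compact
support. A generalized function is a continuous functional on $\M_c^\infty$. We
need one more general fact.

\begin{itemize}
\item[(D)] (Alesker--Bernstein \cite{AB}; see also \cite[Section 1.1]{BFS})
The formula
\[
\Cr(\nu)(K)=\int_{\Gr_m(\R^n)}\vol_m(K|\Lambda)\,d\nu(\Lambda),
\]
where $K|\Lambda$ is the orthogonal projection of $K$ to $\Lambda$, defines a
continuous surjection
$\Cr\colon\M^\infty(\Gr_m(\R^n))\to\Val_m^{ev,\infty}$.
\end{itemize}

\subsection{Generalized valuations as homogeneous generalized functions}

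Let $X$ be the manifold of non-zero decomposable $m$-vectors
$\xi=v_1\wedge\dots\wedge v_m$, taken up to sign, and let $\pi(\xi)$ be the span
of the $v_i$. The map $\xi\mapsto(\pi(\xi),|\xi|)$ identifies $X$ with
$\Gr_m(\R^n)\times(0,\infty)$. Put $p_K(\xi)=|\xi|\vol_m(K|\pi(\xi))$. This is
the volume of the image of $K$ under $x\mapsto(\langle x,v_i\rangle)_{i=1}^m$,
so
\begin{equation}\label{eq:p}
p_K(g\xi)=p_{g^TK}(\xi),\qquad p_K(\lambda\xi)=\lambda p_K(\xi)
\qquad(g\in GL(n,\R),\ \lambda>0).
\end{equation}
For $\mu\in\M_c^\infty(X)$ let $P\mu$ be the valuation
$K\mapsto\int_Xp_K\,d\mu$. Then $P\mu=\Cr(\pi_*(|\xi|\mu))$, so $P$ is a
continuous surjection onto $\Val_m^{ev,\infty}$ by (D). A generalized valuation
$u$ is therefore determined by the generalized function $\hat u=u\circ P$ on
$X$. By \eqref{eq:p}, $\hat u$ is homogeneous of degree $1$, and it is
$G$-invariant if and only if $u$ is.

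Let $\tau(\Lambda)\in[0,1]$ be the squared length of the projection of $e_n$ to
$\Lambda$. If $v_1,\dots,v_m$ is an orthonormal basis of $\Lambda$, then
\begin{equation}\label{eq:det}
\det\bigl(\langle v_i,v_j\rangle
+t\langle v_i,e_n\rangle\langle v_j,e_n\rangle\bigr)=1+t\,\tau(\Lambda).
\end{equation}
Taking $t=-2$, we see that the $G$-invariant Gram determinant
$\gamma(\xi)=\det(Q(v_i,v_j))$ equals $|\xi|^2\bigl(1-2\tau(\pi(\xi))\bigr)$.

\subsection{Existence}

\begin{prop}\label{prop:exist}
The formulas $u_\pm(\Cr(\nu))=\int\sqrt{(1-2\tau)_\pm}\,d\nu$ define two
linearly independent, even, $G$-invariant generalized valuations of degree $k$.
They satisfy $\hat u_\pm=\sqrt{\gamma_\pm}$.
\end{prop}

\begin{proof}
Suppose that $\Cr(\nu)=0$. Evaluate this valuation on the image of the unit
ball under $\operatorname{diag}(1,\dots,1,\sqrt{1+t})$. By \eqref{eq:p} and
\eqref{eq:det}, we get $\int\sqrt{1+t\tau}\,d\nu=0$ for $|t|<1$. None of the
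Taylor coefficients of $\sqrt{1+t}$ vanishes, so $\int\tau^j\,d\nu=0$ for all
$j\ge0$. By the Weierstrass theorem, $\nu$ annihilates every continuous
function of $\tau$. Thus $u_\pm$ are well defined, and they are continuous by
(D) and the open mapping theorem. The identity
$\hat u_\pm=\sqrt{\gamma_\pm}$ is immediate from the definitions, and it gives
both invariance and linear independence.
\end{proof}

\begin{rem}
We have $1-2\tau(\Lambda^\perp)=-(1-2\tau(\Lambda))$. So, in the language of
\cite{AF}, the Klain section of $u_-$ is the volume induced by $Q$ on the
space-like $k$-planes, and zero on the other $k$-planes. The same holds for
$u_+$ and the $k$-planes of signature $(k-1,1)$.
\end{rem}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
It remains to show that every $G$-invariant, $1$-homogeneous generalized
function $h$ on $X$ is a linear combination of $\sqrt{\gamma_+}$ and
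$\sqrt{\gamma_-}$. We will use twice that a generalized function invariant
under a transitive Lie group action is constant; this holds because all its
first derivatives vanish.

\medskip\noindent
1. An $m$-plane meets $e_n^\perp$ in dimension at least $m-1$. So $SO(n-1)$
moves any point of $X$ to one of the form
\[
e_1\wedge\dots\wedge e_{m-1}\wedge(ae_m+be_n),\qquad\text{where }
\gamma=a^2-b^2.
\]
In particular $d\gamma\ne0$, and $Z=\{\gamma=0\}$ is a smooth hypersurface. A
boost in $\Span(e_m,e_n)$ takes $(a,b)$, up to sign, to $(\sqrt\gamma,0)$,
$(0,\sqrt{-\gamma})$ or $(1,\pm1)$. Hence every non-zero level set of $\gamma$
is a $G$-orbit, and $Z$ consists of at most two orbits. If $n\ge3$, then $Z$ is
one orbit, as we may reverse $e_m$ together with another $e_j$, $j<n$. If
$n=2$, the two orbits are the two components of $Z$.

\medskip\noindent
2. On each of the sets $\{\pm\gamma>0\}$, the quotient $h/\sqrt{|\gamma|}$ is
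invariant under the transitive action of $G$ and the dilations, so it is
constant. After subtracting a combination of $\sqrt{\gamma_\pm}$, we may assume
that $h$ is supported in $Z$.

\medskip\noindent
3. Suppose that $h\ne0$. Near the compact set $\{|\xi|=1\}$ it has finite
order, so there it is annihilated by a power of $\gamma$
\cite[Theorem 2.3.3]{Hor}. By homogeneity the same holds on all of $X$. Let
$j\ge0$ be maximal with $\gamma^jh\ne0$. Since $\gamma\cdot\gamma^jh=0$, we have
$\gamma^jh=w\,\delta(\gamma)$ for a unique generalized function $w$ on $Z$. By
uniqueness $w$ is $G$-invariant, hence locally constant by step 1. It follows
that $w\,\delta(\gamma)$ is homogeneous of degree $-2$. But $\gamma^jh$ is
homogeneous of degree $2j+1$, a contradiction.
\end{proof}

\section{An application: arbitrary signature}\label{sec:app}

The same argument gives the remaining indefinite cases of
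\cite[Theorem 1]{BF}.

\begin{cor}
Let $p,q\ge2$ and $n=p+q$. Then $\Val_k(\R^n)^{SO^+(p,q)}$ is zero for
$1\le k\le n-2$, and has dimension $2$ for $k=n-1$.
\end{cor}

\begin{proof}
Let $Q$ now be the standard form of signature $(p,q)$. If $\phi_f$ is
invariant, averaging over $SO(p)\times SO(q)$ makes $f$ even. For
$g\in SO^+(p,q)$ the function $f\circ g-f$ is then even and linear, hence zero.
So $f$ is a combination of $\sqrt{Q_+}$ and $\sqrt{Q_-}$. This settles degree
$n-1$, and shows that Proposition \ref{prop:top} holds in every indefinite
signature.

Let $\phi$ be invariant of degree $1\le k\le n-2$, and let $E$ be a
non-degenerate indefinite subspace of dimension $k+1$. Its $Q$-orthogonal
complement contains a vector $e$ with $Q(e)=\pm1$; replacing $Q$ by $-Q$ if
necessary, assume $Q(e)=1$. Choose a $Q$-orthonormal basis of $E$ whose first
vector is positive and whose last vector is negative. Step 1 in the proof of
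Proposition \ref{prop:non} applies with this basis in place of
$e_1,\dots,e_k,e_n$ and with $e$ in place of $e_{k+1}$. So $\phi$ vanishes on
$E$. Every definite $k$-plane lies in such an $E$. As in step 2, $\phi$ then
vanishes on the definite $(k+1)$-planes, and by continuity on all
$(k+1)$-planes. Step 3 gives $\phi=0$.
\end{proof}

\end{document}
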